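\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}

\title{Tight Competitive Ratios for Uniformity Testing and Tracking}
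\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformity tracking algorithm watches a stream of samples from an unknown distribution on $[n]$ and must raise an alarm if that distribution is not uniform. It is compared with $\opt$, the number of samples needed by a tester that knows the distribution up to relabeling. Blanc, Canonne, and Waingarten introduced this problem and obtained competitive ratio $O(\log^3\opt)$, both for tracking and for testing with a fixed sample budget.

We determine both ratios up to constant factors. For testing, the ratio is an absolute constant. For tracking, it is $\Theta(\log\log\opt)$ in the worst case over $n$, and our upper and lower bounds match for every domain size and every false alarm probability up to $1/2$. Both results rest on an explicit formula for $\opt$ in terms of the $\ell_k$ distances to uniform, $k=2,3,\dots$, which is accurate to a constant factor for every distribution.
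\end{abstract}

\section{Introduction}

You are responsible for a hardware random number generator, which should emit independent, uniform symbols from an alphabet of size $n$. It may have left the factory with a defect. Perhaps every symbol is slightly biased, perhaps one symbol never appears, or perhaps a few thousand are far too likely. An engineer who knew the kind of defect, though not the symbols it affects, could design a test for exactly that defect. You have only the output stream. \emph{How much longer than the engineer must you watch it?}

Classical uniformity testing does not say. It tells you that $\Theta(\sqrt n/\eps^2)$ samples are needed for the hardest defect at total variation distance $\eps$~\cite{Pan08,DGPP18}, but other defects at the same distance can be seen much sooner. Blanc, Canonne, and Waingarten~\cite{BCW25} formalized the comparison with the engineer and proved that you lose at most a polylogarithmic factor. In this paper we find the true loss. Not knowing the kind of defect costs only a constant factor. Not knowing how long to watch costs a further factor, at most doubly logarithmic, which we determine up to constants.

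\subsection{The Setting and Our Results}

Let $n\ge2$ and let $\unif$ be the uniform distribution on $[n]$. The next two definitions are from~\cite{BCW25}.

\begin{definition}[Tracking]
A \emph{uniformity tracking algorithm} with failure probability $\delta$ reads i.i.d.\ samples from an unknown distribution $\p$ on $[n]$. It may use randomness, and after each sample it either continues or rejects and halts. When $\p=\unif$, it must run forever with probability at least $1-\delta$. When $\p\neq\unif$, it must reject almost surely, and $t(\p)$ denotes the expected number of samples it reads.
\end{definition}

\begin{definition}[The benchmark]
For $\p\ne\unif$, $\opt(\p)$ is the least $t$ for which some $t$-sample test accepts $\unif$ with probability at least $9/10$ and rejects each relabeling of $\p$ with probability at least $9/10$. The \emph{competitive ratio} of a tracking algorithm on $\p$ is $t(\p)/\opt(\p)$.
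\end{definition}

The main theorem of~\cite{BCW25} gives competitive ratio $O(\log^2\opt\cdot\log(\opt/\delta))$, which to our knowledge is the best previous bound. To state the optimal ratio, define for $m\geq 1$
\[
\Lambda(m)=\ln\Big(e+\frac n{m^2}\Big),\qquad
\Gamma(m)=\ln\Big(e+\frac{m^2}n\Big),\qquad
L(m)=\ln\frac{\Gamma(m)}\delta .
\]
Thus $\Lambda$ measures how far $m$ is below the birthday threshold $\sqrt n$, and $\Gamma$ how far it is above. Let
\[
\rho(m)=1+\sqrt{\frac{L(m)}{\Lambda(m)}}+\frac{L(m)}{\ln n},
\]
a nondecreasing function of $m$. All constants hidden by asymptotic notation in this paper are absolute.

\begin{theorem}[Main Result: The Optimal Ratio for Tracking]\label{thm:track}
Let $n\ge2$ and $\delta\in(0,1/2]$.
\begin{enumerate}
\item \textbf{Upper bound:} There is an efficient uniformity tracking algorithm with failure probability $\delta$ such that $t(\p)\le O(\rho(\opt(\p)))\cdot\opt(\p)$ for every $\p\ne\unif$.
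\item \textbf{Lower bound:} For every uniformity tracking algorithm with failure probability $\delta$ and every $m\ge5$, some $\p\neq\unif$ with $\opt(\p)\le m$ has $t(\p)\ge\Omega(\rho(m))\cdot\opt(\p)$.
\end{enumerate}
\end{theorem}

In particular, the ratio is always
\[
O\big(\log\log(\opt+2)+\log(1/\delta)\big),
\]
and this is optimal for fixed $n$. Larger domains allow better ratios. For constant $\delta$, the optimal ratio is $\Theta(1)$ when $\opt=O(\sqrt n)$, and $\Theta(\sqrt{\log\log\opt})$ when $n$ is large and $n\le\opt\le2^n$.

When the sample budget is given in advance, the dependence on $\opt$ disappears.

\begin{theorem}[Constant-Competitive Testing]\label{thm:test}
Given $n\geq 2$, $m\geq1$ and $\delta\in(0,1/2]$, an efficient algorithm using $O(m\log(1/\delta))$ samples achieves the following.
\begin{enumerate}
\item \textbf{Completeness:} It accepts $\unif$ with probability at least $1-\delta$.
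\item \textbf{Soundness:} It rejects every $\p\ne\unif$ with $\opt(\p)\le m$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

The tester of~\cite{BCW25} attains this bound for $m\le\sqrt n/2$, where a single collision is decisive, and uses $O(m\log^2m\log(m/\delta))$ samples otherwise.

\paragraph{A formula for the benchmark.} Both theorems come from computing $\opt$. For $\p\ne\unif$ and integers $k\ge2$, let
\[
\phi_k(\p)=k\cdot\max\Big\{\frac{1}{n^{1-1/k}\,\|\p-\unif\|_k^2},\ \frac1{\|\p-\unif\|_k}\Big\},
\qquad \Phi(\p)=\min_{k\ge2}\phi_k(\p).
\]

\begin{theorem}[Characterization of $\opt$]\label{thm:formula}
For every $n\geq 2$ and every $\p\ne\unif$, we have $\opt(\p)=\Theta(\Phi(\p))$.
\end{theorem}

For example, if every probability is $(1\pm\eps)/n$, then $k=2$ gives $\opt=\Theta(\sqrt n/\eps^2)$. If only two probabilities are perturbed in this way, then $k\approx\ln n$ gives $\opt=\Theta(n\log n/\eps^2)$. Intermediate orders are also needed, including odd ones. If $n^{1/3}$ elements each gain mass $n^{-7/9}$, taken evenly from the rest, then $\phi_3=\Theta(n^{2/3})$, while $\phi_k=\Omega(n^{25/36})$ for all $k\ne3$.

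\subsection{Related work}

The closest work is~\cite{BCW25}, from which we take the model, the passage to permuted Poisson counts, and the use of doubling. Their tester counts the frequencies that fall in an interval, over random subsets of the domain. Its logarithmic losses come from a Hellinger chain rule argument, from reducing each frequency to one bit, and from a union bound. We use a different tester and a different analysis.

Competing against label-invariant tests goes back to Acharya et al.~\cite{ADJOP11,ADJOPS12}, who studied closeness testing and showed that a polynomial loss is unavoidable there. The instance optimality of Valiant and Valiant~\cite{VV17} is a different notion, in which the instance is the known reference distribution.

Worst-case rates have been studied for $\ell_k$ distances~\cite{Wag15}, the sup norm~\cite{KCG24}, and sparse alternatives~\cite{BM21}. Combining power sums of several orders with a maximum statistic is an established idea in high-dimensional statistics; see He, Xu, Wu, and Pan~\cite{HXWP18} and Kock and Preinerstorfer~\cite{KP21}. Our tester is of this kind. What we show is that it competes with \emph{all} tests, on every profile and at every sample size.

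\paragraph{Permutation mixtures.} Han and Niles-Weed~\cite{HN24} bound the $\chi^2$ divergence between a permutation mixture and the product of its marginals, using permanents and complex Gaussian moments. Proposition~\ref{prop:perm} adapts their method to an arbitrary i.i.d.\ reference. We combine it with a truncated second moment argument in the tradition of Ingster (see~\cite{IS03}) and the Poisson--Charlier expansion (see~\cite{WY20}). Power sums also govern Valiant's lower bounds for symmetric properties~\cite{Val11}.

\paragraph{Iterated logarithms.} The $\log\log$ cost of an unknown stopping time is classical for coins~\cite{Far64,KK07}. For distribution testing in total variation distance it was studied in~\cite{DK17,FFGO22}, and both $\log\log$ and $\sqrt{\log\log}$ terms occur in the tight bounds of Fawzi, Flammarion, Garivier, and Oufkir~\cite{FFGO22}. Section~\ref{sec:lower} uses the many-scales argument from this line of work. The new point is that the bounds it gives can be matched on all profiles at once.

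\subsection{Future work: Stronger benchmarks}

The benchmark $\opt$ has error probability $1/10$. One could instead compare a tester of error $\delta$ with the best profile-aware tester of error $\delta$. We do not know whether a ratio independent of $\delta$ is possible there. We have also made no attempt to optimize our constants, and the best constant in Theorem~\ref{thm:test} is open.

\section{Technical Overview}

Draw $\Poi(m)$ samples, so that element $i$ appears $\Poi(\mu+d_i)$ times, where $\mu=m/n$ and $d=m(\p-\unif)$. There are two natural obstacles to detecting $\p$ from $k$-way collisions. The signal $\sum_id_i^k/k!$ may be smaller than the noise under $\unif$, which is $\sqrt{n\mu^k/k!}$. It may also be smaller than $1$, so that the excess collisions do not occur at all. The two terms of $\phi_k(\p)$ are, up to constants, the sample sizes at which these obstacles disappear.

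\paragraph{Step 1: No test beats collisions.} We first show that if every order $k$ meets one of the two obstacles, then every test fails.

\begin{lemma}[A lower bound for every profile]\label{lem:lower}
For every $\p\ne\unif$, $\Phi(\p)\le2\cdot10^5\cdot\opt(\p)$.
\end{lemma}

Orders below some $K$ meet the first obstacle, and orders from $K$ on meet the second. The higher orders can make the $\chi^2$ divergence huge, through events that almost never happen. We therefore write each count with $d_i>0$ as $\Poi(\mu)+\Poi(d_i)$ and cap \emph{only the second summand} at $K-1$. This rarely changes the data, and it removes all contributions of order at least $K$ from these elements exactly. What remains is a geometric series in $k$, so no logarithm is lost.

\paragraph{Step 2: All orders can be tested at once.} Multiplying the sample size by $s$ multiplies the signal-to-noise ratio of order $k$ by $s^{k/2}$. So the false alarm probabilities can decay geometrically in $k$, and the union bound over orders costs only a constant. For tracking we also need the optimal decay in $s$.

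\begin{lemma}[The all-orders collision tester]\label{lem:tester}
For real $m\ge1$ and $s\ge10^6$, Algorithm~\ref{alg} uses at most $2sm$ samples and satisfies the following.
\begin{enumerate}
\item It rejects $\unif$ with probability at most $\exp\big(-10^{-6}\min\{s^2\Lambda(m),\,s\ln n\}\big)$.
\item It rejects every $\p\neq\unif$ with $\Phi(\p)\le m/6$ with probability at least $9/10$.
\end{enumerate}
\end{lemma}

The exponent $s^2\Lambda(m)$ accounts for false alarms caused by many small fluctuations, and $s\ln n$ for those caused by one large fluctuation. They give the two nonconstant terms of $\rho$.

We prove the two lemmas in Sections~\ref{sec:profile} and~\ref{sec:tester}, and deduce Theorem~\ref{thm:formula} and the upper bounds in Section~\ref{sec:reduce}. Section~\ref{sec:lower} shows that every term of $\rho$ is necessary.

\section{Preliminaries}

We write $(x)_k=x(x-1)\cdots(x-k+1)$, and recall that $\E[(Z)_k]=\lambda^k$ for $Z\sim\Poi(\lambda)$. We use $\chi^2(\p\|\q)=\sum_x\p(x)^2/\q(x)-1$ and the standard inequalities
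\[
\dtv\le\tfrac12\sqrt{\chi^2},\qquad \dtv\le\sqrt{\KL/2},\qquad \KL\le\ln(1+\chi^2).
\]
As in~\cite{BCW25}, $\Perm(\q_1,\dots,\q_n)$ is the average of $\q_{\pi(1)}\times\dots\times\q_{\pi(n)}$ over all permutations $\pi$ of $[n]$.

Throughout, $\Delta=\p-\unif$ and $k_{\max}=\lceil\ln n\rceil+1$. Define the decreasing function
\[
r_k(m)=\max\Big\{\sqrt{\frac{k\,n^{1/k}}{nm}},\ \frac km\Big\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:radius}
\|\Delta\|_k=r_k(\phi_k(\p))\qquad\text{and}\qquad r_k(Cm)\le r_k(m)/\sqrt C\quad\text{for }C\ge1.
\end{equation}
Since $\|\Delta\|_k\le2$, we have $\Phi(\p)\ge1$. For $k\ge\ln n$, the quantity $kn^{1/k}$ increases with $k$ and $\|\Delta\|_k$ does not, so $\phi_k(\p)$ increases. Hence the minimum defining $\Phi(\p)$ is attained at some $k\le\max\{2,\lceil\ln n\rceil\}$.

\begin{fact}[Complex Wick formula~\cite{Ree62}]\label{fact:wick}
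Let $A$ be a real positive semidefinite $n\times n$ matrix. Let $G=A^{1/2}\xi$, where the real and imaginary parts of the entries of $\xi$ are i.i.d.\ $N(0,1/2)$. For $S,T\subseteq[n]$, the expectation $\E[\prod_{i\in S}G_i\prod_{j\in T}\overline{G_j}]$ equals the permanent $\per(A_{S,T})$ if $|S|=|T|$, and $0$ otherwise.
\end{fact}

\begin{fact}[Poisson tails]\label{fact:tail}
Let $\nu>0$, let $Y+\nu\sim\Poi(\nu)$, and put $J_\nu(y)=|y|\ln(1+|y|/\nu)$. Then:
\begin{enumerate}
\item[(a)] $\Pr[|Y|\ge y]\le2e^{-J_\nu(y)/2}$ for all $y\geq0$;
\item[(b)] $\E[e^{J_\nu(Y)/4}]\le3$;
\item[(c)] $\E[Y^2e^{J_\nu(Y)/8}\one_{|Y|\ge8}]\le24\nu$.
\end{enumerate}
\end{fact}
\begin{proof}
With $x=y/\nu$, the Chernoff bounds for the upper and lower tails are $e^{-\nu((1+x)\ln(1+x)-x)}$ and $e^{-\nu x^2/2}$. Both are at most $e^{-J_\nu(y)/2}$, because $2x/(2+x)\le\ln(1+x)\le x$. This is (a). It gives $\Pr[J_\nu(Y)\ge t]\le2e^{-t/2}$, and so $\E[e^{J_\nu(Y)/4}]\le1+\frac12\int_0^\infty e^{-t/4}dt=3$. For $|y|\ge8$, Bernoulli's inequality gives $e^{J_\nu(y)/8}=(1+|y|/\nu)^{|y|/8}\ge y^2/(8\nu)$, so (c) follows from (b).
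\end{proof}

\section{A lower bound for every profile: Proof of Lemma~\ref{lem:lower}}\label{sec:profile}

We first give a general condition under which a permutation distribution is close to an i.i.d.\ one. We then verify it for truncated Poisson counts.

\subsection{A structural result for permutation distributions}

\begin{proposition}\label{prop:perm}
Let $\q,\q_1,\dots,\q_n$ be distributions on a countable set, with $\q$ of full support and each $\chi^2(\q_i\|\q)$ finite. Let
\[
A_{ij}=\sum_x\frac{\q_i(x)\q_j(x)}{\q(x)}-1 .
\]
If $\tr A\le\eps n$ and $\sum_{i,j}A_{ij}\le\eps n$ for some $\eps\le1/12$, then $\chi^2(\Perm(\q_1,\dots,\q_n)\|\q^n)\le e^{12\eps}-1$.
\end{proposition}
\begin{proof}
The matrix $A$ is the Gram matrix of the functions $\q_i/\q-1$ in $L^2(\q)$, so it is positive semidefinite. Expanding the square of the likelihood ratio, with $\pi$ a uniform permutation,
\[
1+\chi^2=\E_\pi\prod_{i=1}^n(1+A_{i\pi(i)})=\sum_{\ell=0}^n\frac1{(n)_\ell}\sum_{|S|=|T|=\ell}\per(A_{S,T}).
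\]
Let $G$ be as in Fact~\ref{fact:wick}. The inner sum equals $\E|\sum_{|S|=\ell}\prod_{i\in S}G_i|^2$, so it is nonnegative. Also $(n)_\ell\ge(n!)^{\ell/n}\ge(n/3)^\ell$. Put $z=\sqrt{3/n}$. Using Fact~\ref{fact:wick} again, and then $|1+w|^2\le\exp(2\operatorname{Re}w+|w|^2)$,
\begin{align*}
1+\chi^2\le\sum_{\ell=0}^n z^{2\ell}\sum_{|S|=|T|=\ell}\per(A_{S,T})
&=\E\Big|\prod_i(1+zG_i)\Big|^2\\
&\le\E\exp\Big(2z\operatorname{Re}\sum_iG_i+z^2\|G\|_2^2\Big).
\end{align*}
The variable $\operatorname{Re}\sum_iG_i$ is a centered Gaussian of variance $\frac12\sum_{i,j}A_{ij}$. Therefore
\[
\E\exp\Big(4z\operatorname{Re}\sum_iG_i\Big)\le e^{4z^2\eps n}=e^{12\eps}.
\]
The eigenvalues $\lambda_j$ of $A$ satisfy $2z^2\lambda_j\le6\eps\le1/2$. Therefore
\[
\E\exp(2z^2\|G\|_2^2)=\prod_j(1-2z^2\lambda_j)^{-1}\le e^{4z^2\tr A}\le e^{12\eps}.
\]
Cauchy--Schwarz now gives $1+\chi^2\le e^{12\eps}$.
\end{proof}

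\subsection{Truncating the excess counts}

The following form of the Poisson--Charlier expansion is proved in Appendix~\ref{app:charlier}.

\begin{proposition}\label{prop:charlier}
Let $\q=\Poi(\mu)$ with $\mu>0$. Suppose that each $\q_i$ has one of two forms:
\begin{itemize}
\item $\q_i=\Poi(\mu+d_i)$, in which case we set $a_{i,k}=d_i^k$;
\item $\q_i$ is the law of $\Poi(\mu)+Y_i$ for an independent, bounded, nonnegative integer variable $Y_i$, in which case we set $a_{i,k}=\E[(Y_i)_k]$.
\end{itemize}
Then the matrix of Proposition~\ref{prop:perm} has finite entries $A_{ij}=\sum_{k\ge1}a_{i,k}a_{j,k}/(k!\,\mu^k)$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $t=\opt(\p)\geq1$, $m=20t$, $\mu=m/n$, $d=m\Delta$ and $\q=\Poi(\mu)$. Note that $\sum_id_i=0$, $d_i\ge-\mu$, and $1/\mu\le n$.

The counts of $\Poi(m)$ samples have law $\q^n$ under $\unif$. Under a uniformly random relabeling of $\p$ they have law
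\[
P=\Perm(\Poi(\mu+d_1),\dots,\Poi(\mu+d_n)).
\]
Given the counts, list the samples in random order and run the optimal test on the first $t$, rejecting if there are fewer. By Chebyshev's inequality there are fewer with probability at most $20/361$. Hence
\begin{equation}\label{eq:far}
\dtv(P,\q^n)\ge0.9\,(1-20/361)-0.1>1/2.
\end{equation}
Let $\eta=1/100$. If the lemma fails, then $\Phi(\p)\ge m/\eta^2$. We show that this contradicts~\eqref{eq:far}. By~\eqref{eq:radius},
\begin{equation}\label{eq:small}
\|d\|_k\le\eta\max\big\{\sqrt{k\mu n^{1/k}},\,k\big\}\qquad\text{for all integers }k\ge2.
\end{equation}
Let $K\ge2$ be the least integer with $\mu n^{1/K}\le K$. Then~\eqref{eq:small} gives
\begin{equation}\label{eq:two}
\|d\|_k^{2k}\le n(\eta^2k\mu)^k\quad\text{for }2\le k<K,\qquad\qquad\|d\|_K\le\eta K .
\end{equation}

\emph{The truncation.} If $d_i<0$, let $\q_i=\Poi(\mu+d_i)$. If $d_i\ge0$, let $Z_i\sim\Poi(d_i)$ and $Y_i=\min\{Z_i,K-1\}$, and let $\q_i$ be the law of $\Poi(\mu)+Y_i$. Since $0\le Z_i-Y_i\le\binom{Z_i}K$,
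\begin{equation}\label{eq:trunc}
\sum_{i:\,d_i\ge0}\E[Z_i-Y_i]\le\frac{\|d\|_K^K}{K!}\le(e\eta)^K\le(e\eta)^2.
\end{equation}
By coupling, $P'=\Perm(\q_1,\dots,\q_n)$ satisfies $\dtv(P,P')\le(e\eta)^2<0.001$. By Proposition~\ref{prop:charlier},
\begin{equation}\label{eq:series}
\tr A=\sum_{k\ge1}\frac{\sum_ia_{i,k}^2}{k!\,\mu^k},\qquad\qquad\sum_{i,j}A_{ij}=\sum_{k\ge1}\frac{(\sum_ia_{i,k})^2}{k!\,\mu^k}.
\end{equation}
We bound both series, using $|a_{i,k}|\le|d_i|^k$.

\emph{Orders $k\ge2$.} We claim that $(\sum_i|a_{i,k}|)^2\le n(\eta k\mu)^k$. For $k<K$ this follows from~\eqref{eq:two}. For $k\ge K$, we have $a_{i,k}=0$ whenever $d_i\ge0$. The remaining sum $\sum_{i:d_i<0}|d_i|^k$ is at most $n\mu^k$. It is also at most $\|d\|_K^k\le(\eta k)^k$. Multiplying these two bounds proves the claim. So the orders $k\ge2$ contribute to each series in~\eqref{eq:series} at most
\[
n\sum_{k\ge2}\frac{(\eta k)^k}{k!}\le n\sum_{k\ge2}(e\eta)^k\le2(e\eta)^2n.
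\]

\emph{Order $k=1$.} By~\eqref{eq:small}, the contribution to the first series is at most
\[
\|d\|_2^2/\mu\le\eta^2\max\{2\sqrt n,\,4/\mu\}\le(e\eta)^2n .
\]
Since $\sum_id_i=0$, inequality~\eqref{eq:trunc} gives $|\sum_ia_{i,1}|\le(e\eta)^2$. The contribution to the second series is thus at most $(e\eta)^4/\mu\le(e\eta)^2n$.

Both series are therefore at most $3(e\eta)^2n\le n/400$. Proposition~\ref{prop:perm} gives $\chi^2(P'\|\q^n)\le e^{0.03}-1\le0.04$. Hence $\dtv(P,\q^n)\le0.1+0.001$, contradicting~\eqref{eq:far}.
\end{proof}

\section{The all-orders collision tester: Proof of Lemma~\ref{lem:tester}}\label{sec:tester}

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Require Parameters $m\ge1$ and $s\ge10^6$, and sample access to $\p$.
\State Draw $N\sim\Poi(sm)$. If $N>2sm$, \Return \textsf{accept}.
\State Draw $N$ samples, and let $X_i$ be the number equal to $i$.
\For{$k=2,\dots,k_{\max}$}
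\State Set $\nu=\dfrac{sm}{kn}$ and $R=\dfrac{sm}k\,r_k(m)=\max\big\{\sqrt{s\nu n^{1/k}},\,s\big\}$.
\State Give each sample an independent uniform color in $[k]$.
\State Let $X_{i,c}$ count the samples equal to $i$ with color $c$, and set
\[ T_k=\sum_{i=1}^n\prod_{c=1}^k(X_{i,c}-\nu). \]
\If{$T_k\ge R^k/2$ \textbf{ or } $\max_i|X_i-k\nu|\ge kR/200$} \Return \textsf{reject}.
\EndIf
\EndFor
\State \Return \textsf{accept}.
\end{algorithmic}
\caption{The all-orders collision tester.}\label{alg}
\end{algorithm}

Every unseen element contributes $(-\nu)^k$ to $T_k$, so the algorithm needs only $O(sm\log^2n)$ arithmetic operations. The early exit in line~1 has probability at most $1/(sm)\le10^{-6}$ and never causes a rejection, so we analyze the algorithm without it. In round $k$, the variables $X_{i,c}\sim\Poi(\nu+\theta_i)$ are then independent, where $\theta=(sm/k)\Delta$. We will repeatedly use
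\begin{equation}\label{eq:R}
R\ge s\qquad\text{and}\qquad R^2\ge s\nu n^{1/k}.
\end{equation}

\subsection{Soundness}

The mean of $T_k$ is $\sum_i\theta_i^k$, which may involve cancellation when $k$ is odd. In that case a neighboring even order can be used instead. We prove the following in Appendix~\ref{app:odd}.

\begin{proposition}\label{prop:odd}
If $\Phi(\p)\le m$, then some $k\in\{2,\dots,k_{\max}\}$ satisfies
\[
\sum_i\Delta_i^k\ge\max\big\{r_k(6m)^k,\ \tfrac13\|\Delta\|_k^k\big\}.
\]
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:tester}, part 2]
Apply Proposition~\ref{prop:odd} with $m/6$ in place of $m$, and consider the resulting round $k$. The mean $S=\E[T_k]=\sum_i\theta_i^k$ satisfies $S\ge R^k\geq s^k$ and $\sum_i|\theta_i|^k\le3S$.

\textbf{Case one: $\|\theta\|_\infty\le R/100$.} By independence, convexity and~\eqref{eq:R},
\begin{align*}
\Var(T_k)\le\sum_i(\theta_i^2+|\theta_i|+\nu)^k
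&\le3^{k-1}\Big(\sum_i\theta_i^{2k}+\sum_i|\theta_i|^k+n\nu^k\Big)\\
&\le3^{k-1}\Big(\frac{3S^2}{100^k}+\frac{3S^2}{s^k}+\frac{S^2}{s^k}\Big)\le0.003\,S^2 .
\end{align*}
By Chebyshev's inequality, $T_k\ge S/2\ge R^k/2$ with probability at least $0.98$.

\textbf{Case two: $|\theta_i|>R/100$ for some $i$.} The mean of $X_i$ differs from $k\nu$ by $D=k|\theta_i|>kR/100$. By Chebyshev's inequality and~\eqref{eq:R},
\[
\Pr\Big[|X_i-k\nu|<\frac{kR}{200}\Big]\le\frac{4(k\nu+D)}{D^2}\le\frac{4\cdot10^4\,\nu}{kR^2}+\frac{400}{kR}\le\frac{20200}s\le0.03 .
\]
In both cases, even allowing for the early exit, the algorithm rejects with probability at least $9/10$.
\end{proof}

\subsection{Completeness}

Let $\p=\unif$ and fix a round $k$. Write $\Lambda=\Lambda(m)$, $J=J_\nu$, and $g=\ln(1+n^{1/k})$. Note that $g\ge\ln2$ and $kg\ge\ln n$.

The summands of $T_k$ are heavy-tailed. We control them through the convex function
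\[
h(x)=\frac{x^2}{1+|x|}\le\min\{x^2,|x|\}.
\]
It has the same shape as the Huber loss, which Gupta and Price~\cite{GP22} use to tame the tails of the collision statistic. Here it appears only in the analysis.

\begin{claim}\label{claim:h}
For all real $y,x_1,\dots,x_k$:
\begin{enumerate}
\item[(a)] $J(y)\ge sg\cdot\min\{y^2/R^2,|y|/R\}\ge sg\cdot h(y/R)$;
\item[(b)] $\min\{1,|x_1\cdots x_k|\}\le\frac2k\sum_ch(x_c)$.
\end{enumerate}
\end{claim}
\begin{proof}
By concavity and monotonicity, $\ln(1+ab)\ge\min\{a,1\}\ln(1+b)$ for $a,b\ge0$. Taking $b=n^{1/k}$ and $ab=R/\nu$, and using~\eqref{eq:R},
\[
J(R)\ge\min\Big\{\frac{R^2}{\nu n^{1/k}},\,R\Big\}\,g\ge sg .
\]
Taking $a=|y|/R$ and $b=R/\nu$ gives $J(y)\ge\min\{y^2/R^2,|y|/R\}\,J(R)$. This proves (a).

For (b), let $\bar x$ be the average of the $|x_c|$. By the AM--GM inequality, $k\ge2$, and Jensen's inequality,
\[
\min\{1,|x_1\cdots x_k|\}\le\min\{1,\bar x^2\}\le2h(\bar x)\le\frac2k\sum_ch(x_c).\qedhere
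\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tester}, part 1]
Let $Y_{i,c}=X_{i,c}-\nu$, $W_i=\prod_c(Y_{i,c}/R)$, and $W_i'=\min\{W_i,1\}$. If round $k$ rejects, one of the three events below occurs. We show that each has probability at most $e^{-E_k}$, where
\[
E_k=10^{-5}\,k\min\{s^2\Lambda,\,sg\}.
\]

\textbf{Event 1: $|X_i-k\nu|\ge kR/200$ for some $i$.} By Claim~\ref{claim:h}(a),
\[
J_{k\nu}(kR/200)=kJ(R/200)\ge ksg/40000 .
\]
By Fact~\ref{fact:tail}(a), the probability is at most $2n\,e^{-ksg/80000}$. This is at most $e^{-ksg/10^5}$, since $2n\le e^{2kg}$ and $s\ge10^6$.

\textbf{Event 2: $W_i>1$ for some $i$.} By both parts of Claim~\ref{claim:h}, this forces $\sum_cJ(Y_{i,c})\ge ksg/2$. By Fact~\ref{fact:tail}(b) and Markov's inequality, the probability is at most
\[
n3^ke^{-ksg/8}\le e^{3kg-ksg/8}\le e^{-ksg/10^5}.
\]

\textbf{Event 3: $\sum_iW_i'\ge1/2$.} Let $b=10^{-4}\min\{s^2\Lambda,sg\}$. We have $\E[W_i']\le\E[W_i]=0$ and $|W_i'|\le|W_i|$. The inequality $e^w\le1+w+\frac12w^2e^{\max\{w,0\}}$, Claim~\ref{claim:h}(b) and independence give
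\begin{equation}\label{eq:mgf}
\E[e^{kbW_i'}]\le1+\frac{(kb)^2}2\,\E\Big[W_i^2\prod_ce^{2bh(Y_{i,c}/R)}\Big]=1+\frac{(kb)^2}2\Big(\frac V{R^2}\Big)^k,
\end{equation}
where $V=\E[Y^2e^{2bh(Y/R)}]$ and $Y=Y_{1,1}$.

If $|Y|<8$, then $2bh(Y/R)\le128\,b/s^2\le\Lambda/4$. If $|Y|\ge8$, we use $2bh(Y/R)\le J(Y)/8$, which follows from Claim~\ref{claim:h}(a). By Fact~\ref{fact:tail}(c),
\[
V\le\nu e^{\Lambda/4}+24\nu\le25\nu e^{\Lambda/4}.
\]
Next, \eqref{eq:R}, $n^{1/k}\nu\le sm/\sqrt n$ and $e^\Lambda\le4\max\{1,n/m^2\}$ give
\[
\frac{n^{1/k}\nu}{R^2}\le\frac1s\min\Big\{1,\frac m{\sqrt n}\Big\}\le\frac{2e^{-\Lambda/2}}s .
\]
Hence $n(V/R^2)^k\le x^k$ for $x=50e^{-\Lambda/4}/s$. As $x\le1/2$, we have $kx^k\le2x^2$. Multiplying~\eqref{eq:mgf} over $i$,
\[
\ln\E\big[e^{kb\sum_iW_i'}\big]\le\frac{(kb)^2}2x^k\le kb\cdot bx^2\le kb\cdot\frac{\Lambda e^{-\Lambda/2}}4\le\frac{kb}4 .
\]
By Markov's inequality, Event 3 has probability at most $e^{-kb/4}\le e^{-E_k}$.

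It remains to sum over rounds. Let $E=10^{-5}\min\{s^2\Lambda,s\ln n\}$. We have $E_k\ge E$, and also $E_k\ge10k\ln2\ge6k$. So the algorithm rejects with probability at most
\[
\sum_{k\ge2}3e^{-E_k}\le3e^{-E/2}\sum_{k\ge2}e^{-3k}\le e^{-E/2}.\qedhere
\]
\end{proof}

\section{Reduction to Lemmas~\ref{lem:lower} and~\ref{lem:tester}}\label{sec:reduce}

By Lemma~\ref{lem:tester}, Algorithm~\ref{alg} rejects $\unif$ with probability at most $\alpha$ when it is run with $s=10^6\,\sigma(m,\alpha)$, where
\[
\sigma(m,\alpha)=1+\sqrt{\frac{\ln(1/\alpha)}{\Lambda(m)}}+\frac{\ln(1/\alpha)}{\ln n}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
One direction is Lemma~\ref{lem:lower}. For the other, run Algorithm~\ref{alg} with $m=6\Phi(\p)$ and $\alpha=1/10$. It uses $O(\Phi(\p))$ samples. Since $\Phi$ is invariant under relabeling, it rejects each relabeling of $\p$ with probability at least $9/10$.
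\end{proof}

\begin{corollary}\label{cor:test}
For $m\ge1$ and $\alpha\in(0,1)$, an efficient test using $O(m\,\sigma(m,\alpha))$ samples rejects $\unif$ with probability at most $\alpha$, and rejects every $\p\neq\unif$ with $\opt(\p)\le m$ with probability at least $9/10$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg} with $m'=1.2\cdot10^6\,m$ in place of $m$, and $s=10^6\sigma(m',\alpha)$. By Lemma~\ref{lem:lower}, $\opt(\p)\le m$ implies $\Phi(\p)\le m'/6$. Also $\Lambda(m)\le\Lambda(m')+O(1)=O(\Lambda(m'))$, so $\sigma(m',\alpha)=O(\sigma(m,\alpha))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Take the majority of $O(\log(1/\delta))$ independent runs of Corollary~\ref{cor:test} with $\alpha=1/10$.
\end{proof}

For tracking we double the budget repeatedly, spending most of the failure probability on budgets near $\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:track}, upper bound]
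In epoch $j=0,1,2,\dots$, run the test of Corollary~\ref{cor:test} on fresh samples with
\[
m_j=2^j,\qquad\alpha_j=\frac\delta{6\,\Lambda(m_j)^2\,\Gamma(m_j)^2},
\]
and reject if it rejects.

We have $\Lambda(m_j)\Gamma(m_j)\ge\max\{1,|\ln(4^j/n)|\}$, and the numbers $\ln(4^j/n)$ are more than $1$ apart. So $\unif$ is rejected with probability at most
\[
\sum_j\alpha_j\le\frac\delta6\cdot2\Big(1+\frac{\pi^2}6\Big)\le\delta .
\]

Next, $\ln(1/\alpha_j)\le2L(m_j)+2\Lambda(m_j)$ and $\Lambda(m_j)\le3\ln n$. Hence epoch $j$ uses $O(m_j\rho(m_j))$ samples. For every $m\geq1$ we have $\Lambda(m)\le3\Lambda(2m)$ and $\Gamma(2m)\le3\Gamma(m)$. Since $L(m)\ge\ln2$, the latter gives $L(2m)\le3L(m)$. Thus $\rho(2m)\le3\rho(m)$.

Let $\p\ne\unif$, and let $M<2\,\opt(\p)$ be the first budget that is at least $\opt(\p)$. The epochs up to and including that one use $O(M\rho(M))$ samples in total. The $i$th epoch after it is reached with probability at most $10^{-i}$ and uses $O(6^iM\rho(M))$ samples. So the algorithm rejects almost surely, and
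\[
t(\p)=O(M\rho(M))=O\big(\opt(\p)\,\rho(\opt(\p))\big).\qedhere
\]
\end{proof}

\section{Optimality: Proof of the lower bound in Theorem~\ref{thm:track}}\label{sec:lower}

Fix $m\ge5$ and a tracking algorithm with failure probability $\delta\le1/2$. Let $\tau$ be its rejection time, and let
\[
\kappa=\sup\{t(\p)/\opt(\p):\ \p\ne\unif,\ \opt(\p)\le m\}.
\]
It suffices to prove $\rho(m)=O(\kappa)$, and we may assume $\kappa<\infty$. A point mass has $\opt\le5$, as one can reject when five samples coincide. Since $\tau\ge1$, this gives $\kappa\ge1/5$.

An \emph{$M$-ensemble} is a random choice among finitely many non-uniform distributions, each with $\opt\le M$. Given an ensemble, let $P$ denote probability when $\p$ is drawn from it and all samples are then drawn from $\p$. Let $U$ denote probability under $\unif$. Let $D(t)$ be the KL divergence of the law of the first $\lfloor t\rfloor$ samples under $P$ from their law under $U$. If $M\le m$, Markov's inequality gives
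\begin{equation}\label{eq:markov}
P[\tau\le10\kappa M]\ge0.9 .
\end{equation}
If an event $F$ is determined by the first $\lfloor t\rfloor$ samples and the algorithm's coins, the data processing inequality gives
\begin{equation}\label{eq:dpi}
P[F]\,\ln(1/U[F])\le D(t)+\ln2 .
\end{equation}
We treat the two summands of $L(m)=\ln(1/\delta)+\ln\Gamma(m)$ in turn.

\subsection{The cost of high confidence}

\begin{claim}\label{claim:delta}
$\ln(1/\delta)=O(\kappa\ln n)$ and $\ln(1/\delta)=O(\kappa^2\Lambda(m))$.
\end{claim}
\begin{proof}
By~\eqref{eq:markov} and~\eqref{eq:dpi}, every $M$-ensemble with $M\le m$ satisfies
\[
0.9\ln(1/\delta)\le D(10\kappa M)+\ln2 .
\]
A point mass is a $5$-ensemble with $D(t)\le t\ln n$. This gives the first bound.

For the second, let $\p$ be uniform on a uniformly random set of size $B\le n/2$. Then $\|\Delta\|_2^2\ge1/(2B)$, so $\phi_2(\p)\le3\sqrt B$. By Theorem~\ref{thm:formula}, $\opt(\p)\le C_1\sqrt B$ for a constant $C_1$. A sequence of $t$ samples with $v\le B$ distinct values has likelihood ratio
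\[
\frac{(B)_v}{(n)_v}\Big(\frac nB\Big)^t\le\Big(\frac nB\Big)^{t-v}.
\]
The exponent $t-v$ is at most the number of colliding pairs, whose mean under $P$ is $\binom t2/B$. So $D(t)\le(t^2/B)\ln(n/B)$.

Choose $B=\min\{\lfloor n/2\rfloor,\max\{1,\lfloor(m/C_1)^2\rfloor\}\}$, so that $\ln(n/B)=O(\Lambda(m))$. Either $C_1\sqrt B\le m$, or $B=1$ and $\opt(\p)\le5\le m$. In both cases we have an $M$-ensemble for $M=\min\{m,C_1\sqrt B\}$, and $D(10\kappa M)=O(\kappa^2\Lambda(m))$.
\end{proof}

\subsection{The cost of an unknown budget}

\begin{lemma}[Many scales]\label{lem:scales}
Let $M_0>0$, $a\in(0,1]$, and let $f$ be a nonnegative function with $f(a)\le0.02$. Suppose that for every $M\ge M_0$ there is an $M$-ensemble with $D(t)\le f(t/M)$ for all $t\geq0$. Then
\[
\ln\ln(e+m/M_0)=O\big(f(10\kappa)+\kappa/a\big).
\]
\end{lemma}
\begin{proof}
Since $\kappa/a\ge1/5$, we may assume $m\ge M_0$. Consider the $H=1+\lfloor\log_2(m/M_0)\rfloor$ scales $M=2^jM_0\le m$ with $j\geq0$, and the events
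\[
F_M=\{aM<\tau\le10\kappa M\}.
\]
For the ensemble at scale $M$, Pinsker's inequality gives $P[\tau\le aM]\le\delta+\sqrt{f(a)/2}\le0.6$. Together with~\eqref{eq:markov}, this gives $P[F_M]\ge0.3$.

At most $w=1+\log_2(10\kappa/a)$ of the events $F_M$ can hold at once. So some scale has $U[F_M]\le w/H$. At that scale,~\eqref{eq:dpi} gives $0.3\ln(H/w)\le f(10\kappa)+\ln2$. The lemma follows because $\ln w=O(\kappa/a)$ and $\ln(e+m/M_0)=O(H)$.
\end{proof}

\begin{claim}\label{claim:gamma}
$\ln\Gamma(m)=O(\kappa^2)$ and $\ln\Gamma(m)=O(\kappa\ln n)$.
\end{claim}
\begin{proof}
For the first bound we use Paninski's ensemble~\cite{Pan08}. Let $\eps\in(0,1]$. For $j\le\lfloor n/2\rfloor$, give elements $2j-1$ and $2j$ the probabilities $(1+z_j\eps)/n$ and $(1-z_j\eps)/n$, with independent uniform signs $z_j$. A leftover element keeps probability $1/n$. Then $\|\Delta\|_2^2\ge\eps^2/(2n)$ and $\phi_2(\p)\le4\sqrt n/\eps^2$. By Theorem~\ref{thm:formula}, this is an $M$-ensemble with $M=C_2\sqrt n/\eps^2$ for a constant $C_2$. With $z'$ an independent copy of $z$,
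\[
D(t)\le\ln\E\Big[\Big(1+\frac{2\eps^2}n\sum_jz_jz_j'\Big)^{\lfloor t\rfloor}\Big]
\le\frac n2\ln\cosh\frac{2t\eps^2}n\le\frac{t^2\eps^4}n=\Big(\frac{C_2t}M\Big)^2 .
\]
Apply Lemma~\ref{lem:scales} with $M_0=C_2\sqrt n$, $f(x)=(C_2x)^2$ and constant $a$. Since $\Gamma(m)=O(\ln(e+m/M_0))$, we get $\ln\Gamma(m)=O(\kappa^2)$.

For the second bound, let $\p$ be obtained from $\unif$ by moving mass $\eps/n$ from element $2$ to element $1$. For $k=k_{\max}$ we have $n^{1/k}\le e$ and $\|\Delta\|_k\ge\eps/n$, so $\phi_k(\p)\le ekn/\eps^2$. Thus $\p$ alone is an $M$-ensemble with $M=C_3n\ln n/\eps^2$ for a constant $C_3$. It satisfies
\[
D(t)\le t\,\chi^2(\p\|\unif)=\frac{2t\eps^2}n=\frac{2C_3t\ln n}M .
\]
Apply Lemma~\ref{lem:scales} with $M_0=C_3n\ln n$, $f(x)=2C_3x\ln n$ and $a=\Theta(1/\ln n)$. Since $\Gamma(m)=O(\ln n)\cdot\ln(e+m/M_0)$, we get $\ln\Gamma(m)=O(\kappa\ln n)$.
\end{proof}

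\begin{proof}[Proof of Theorem~\ref{thm:track}, lower bound]
Claims~\ref{claim:delta} and~\ref{claim:gamma}, together with $\Lambda(m)\ge1$, give $L(m)=O(\kappa^2\Lambda(m))$ and $L(m)=O(\kappa\ln n)$. As $\kappa\ge1/5$, each of the three terms of $\rho(m)$ is $O(\kappa)$.
\end{proof}

\begin{thebibliography}{ADJOPS12}\small
\bibitem[ADJOP11]{ADJOP11} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, and S.~Pan. Competitive closeness testing. \emph{COLT}, 2011.
\bibitem[ADJOPS12]{ADJOPS12} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, S.~Pan, and A.~T. Suresh. Competitive classification and closeness testing. \emph{COLT}, 2012.
\bibitem[BCW25]{BCW25} G.~Blanc, C.~L. Canonne, and E.~Waingarten. Instance-optimal uniformity testing and tracking. arXiv:2508.02637, 2025.
\bibitem[BM21]{BM21} B.~B. Bhattacharya and R.~Mukherjee. Sparse uniformity testing. arXiv:2109.10481, 2021.
\bibitem[DGPP18]{DGPP18} I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price. Sample-optimal identity testing with high probability. \emph{ICALP}, 2018.
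\bibitem[DK17]{DK17} C.~Daskalakis and Y.~Kawase. Optimal stopping rules for sequential hypothesis testing. \emph{ESA}, 2017.
\bibitem[Far64]{Far64} R.~H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.}, 1964.
\bibitem[FFGO22]{FFGO22} O.~Fawzi, N.~Flammarion, A.~Garivier, and A.~Oufkir. Sequential algorithms for testing identity and closeness of distributions. arXiv:2205.06069, 2022.
\bibitem[GP22]{GP22} S.~Gupta and E.~Price. Sharp constants in uniformity testing via the Huber statistic. \emph{COLT}, 2022.
\bibitem[HN24]{HN24} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.
\bibitem[HXWP18]{HXWP18} Y.~He, G.~Xu, C.~Wu, and W.~Pan. Asymptotically independent U-statistics in high-dimensional testing. arXiv:1809.00411, 2018.
\bibitem[IS03]{IS03} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
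\bibitem[KCG24]{KCG24} S.~Kotekal, J.~Chhor, and C.~Gao. Locally sharp goodness-of-fit testing in sup norm for high-dimensional counts. arXiv:2409.08871, 2024.
\bibitem[KK07]{KK07} R.~M. Karp and R.~Kleinberg. Noisy binary search and its applications. \emph{SODA}, 2007.
\bibitem[KP21]{KP21} A.~B. Kock and D.~Preinerstorfer. Consistency of $p$-norm based tests in high dimensions: characterization, monotonicity, domination. arXiv:2103.11201, 2021.
\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 2008.
\bibitem[Ree62]{Ree62} I.~S. Reed. On a moment theorem for complex Gaussian processes. \emph{IRE Trans. Inform. Theory}, 1962.
\bibitem[Val11]{Val11} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.}, 2011.
\bibitem[VV17]{VV17} G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.}, 2017.
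\bibitem[Wag15]{Wag15} B.~Waggoner. $\ell_p$ testing and learning of discrete distributions. \emph{ITCS}, 2015.
\bibitem[WY20]{WY20} Y.~Wu and P.~Yang. Polynomial methods in statistical inference: theory and practice. \emph{Found. Trends Commun. Inform. Theory}, 2020.
\end{thebibliography}

\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{prop:charlier}}\label{app:charlier}

For integers $x\ge0$ and $v\in\mathbb C$, let $F_x(v)=e^{-\mu-v}(\mu+v)^x/x!$, and let $F_x=0$ for $x<0$. Summing the exponential series,
\begin{equation}\label{eq:kernel}
\sum_{x\ge0}\frac{F_x(v)F_x(w)}{\q(x)}=e^{vw/\mu}=\sum_{k\ge0}\frac{v^kw^k}{k!\,\mu^k}.
\end{equation}
Both series converge locally uniformly on $\mathbb C^2$, so they may be differentiated term by term.

Write $\partial$ for differentiation. Define a linear functional $\mathcal L_i$ on entire functions by $\mathcal L_if=f(d_i)$ if $\q_i$ has the first form, and by $\mathcal L_if=\E[((1+\partial)^{Y_i}f)(0)]$ if it has the second. As $Y_i$ is bounded, the latter is a finite combination of derivatives at $0$.

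Since $(1+\partial)F_x=F_{x-1}$, we have $\mathcal L_iF_x=\q_i(x)$ in both cases. Also $\mathcal L_i$ maps $v\mapsto v^k$ to $a_{i,k}$, and $a_{i,0}=1$. Applying $\mathcal L_i$ in $v$ and $\mathcal L_j$ in $w$ to~\eqref{eq:kernel} proves the proposition. \qed

\subsection{Proof of Proposition~\ref{prop:odd}}\label{app:odd}

Choose $k\le\max\{2,\lceil\ln n\rceil\}$ attaining $\Phi(\p)$. By~\eqref{eq:radius}, $\|\Delta\|_k\ge r_k(m)$. If $k$ is even we are done. So let $k$ be odd, in which case $3\le k\le k_{\max}-1$.

Let $\gamma_j=\sum_{i:\Delta_i<0}|\Delta_i|^j$. If $\gamma_k\le\frac13\|\Delta\|_k^k$, then $k$ works, because
\[
\sum_i\Delta_i^k=\|\Delta\|_k^k-2\gamma_k\ge\tfrac13\|\Delta\|_k^k\ge\tfrac13r_k(m)^k\ge r_k(6m)^k .
\]
Otherwise, define
\[
\beta_j=\max\Big\{\sqrt n\Big(\frac k{nm}\Big)^{j/2},\ \Big(\frac km\Big)^j\Big\}.
\]
Then $\beta_k=r_k(m)^k$, so $\gamma_k\ge\beta_k/3$. We claim that $\gamma_j\ge\beta_j/3$ for some $j\in\{k-1,k+1\}$.

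\textbf{Case one: $m\le kn$.} Both $\sqrt{k/(nm)}$ and $k/m$ are at least $1/n$, so $n\beta_k\ge\beta_{k-1}$. Negative entries of $\Delta$ have magnitude at most $1/n$. Hence $\gamma_{k-1}\ge n\gamma_k\ge\beta_{k-1}/3$.

\textbf{Case two: $m>kn$.} Now $k/m\le\sqrt{k/(nm)}$, so $\beta_j=\sqrt n\,(k/(nm))^{j/2}$ for every $j\geq1$. By Cauchy--Schwarz,
\[
\gamma_{k-1}\gamma_{k+1}\ge\gamma_k^2\ge\beta_k^2/9=(\beta_{k-1}/3)(\beta_{k+1}/3),
\]
which proves the claim.

This $j$ is even and lies in $\{2,\dots,k_{\max}\}$. Since $k\ge j/2$, we have $\beta_j\ge r_j(2m)^j$. By~\eqref{eq:radius},
\[
\sum_i\Delta_i^j=\|\Delta\|_j^j\ge\gamma_j\ge\tfrac13r_j(2m)^j\ge r_j(6m)^j ,
\]
so $j$ works. \qed

\end{document}
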